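\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\vol}{\operatorname{vol}}\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{lmm}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\title{The space of reducible hyperelliptic integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A hyperelliptic integral of the first kind is reducible if a rational substitution turns it into an elliptic one. We find the connected components of the space of such integrals for every genus and every degree of the substitution. We then treat arbitrary periods: two holomorphic differentials are joined by an isoperiodic deformation through hyperelliptic curves exactly when their periods lie in one orbit of the braid group. Applications concern Hurwitz spaces with four special fibres and the dynamics of the isoperiodic foliation of the hyperelliptic locus.
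\end{abstract}

\section{Introduction}

Legendre and Jacobi found the first hyperelliptic integrals which a rational substitution turns into elliptic ones (see \cite{BE} for the history). Such a \emph{reduction} is an identity
\begin{equation}\tag{R}\label{R}
\frac{A(x)\,dx}{\sqrt{D(x)}}=\frac{dy}{\sqrt{C(y)}},\qquad y=R(x).
\end{equation}
Here $D$ and $C$ are square-free polynomials of degrees $2g+2$ and $4$, $\deg A<g$, and $R$ is a rational function of degree $d$. Equivalently, we have a degree $d$ map $f:X\to E$ from a hyperelliptic curve of genus $g$ to a curve of genus one. The reduction is \emph{primitive} if $f$ does not factor through an isogeny of degree greater than one. Let $\mathcal R_g^d$ be the space of primitive reductions up to M\"obius changes of $x$ and $y$. When not empty it has dimension $g$. Our first aim is to find its connected components.

The function $R$ sends the roots of $D$ to the roots of $C$. The numbers of roots of $D$ over the four roots of $C$ form an unordered partition
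$$2g+2=b_1+b_2+b_3+b_4,$$
which we call the \emph{partition invariant} of the reduction.

\begin{thrm}\label{main}
Let $g\ge2$. The partition invariant is a bijection between the connected components of $\mathcal R_g^d$ and the unordered quadruples of nonnegative integers with sum $2g+2$ such that
\begin{enumerate}
\item at most one $b_i$ is zero,
\item $b_i\le d$ for all $i$,
\item $b_i\equiv d \pmod 2$ for all $i$.
\end{enumerate}
\end{thrm}

For odd $d$ the components are thus counted by the partitions of $g-1$ into at most four parts not exceeding $(d-1)/2$. For even $d$ they are counted by the partitions of $g+1$ into three or four parts not exceeding $d/2$. For instance $\mathcal R_3^d$ has two components for every $d\ge4$. The case $g=2$ is known: Kuhn \cite{Kuhn} computed the partition, and the space is connected \cite{Kani}. So is the space of primitive covers of an elliptic curve by \emph{all} curves of genus $g$ \cite{GK}. The quadruple also appears as the type of a hyperelliptic tangential cover \cite{Tr}.

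Reducibility is a condition on periods, so Theorem~\ref{main} is a case of a wider question: which differentials on hyperelliptic curves can be deformed into each other with constant periods? The group $H_1(X,\Z/2)$ consists of the even sets of branch points modulo complement. A \emph{braid isomorphism} $H_1(X,\Z)\to H_1(X',\Z)$ is a symplectic isomorphism which is induced modulo $2$ by a bijection of the branch points. These are the transports along motions of the branch points \cite{AC}.

\begin{thrm}\label{main2}
Let $\omega,\omega'$ be nonzero holomorphic differentials on hyperelliptic curves of genus $g\ge2$. They are joined by a path of differentials on hyperelliptic curves with constant periods if and only if some braid isomorphism carries the periods of $\omega$ to those of $\omega'$. If the integral of $\omega$ is not reducible, every such isomorphism is the transport along such a path.
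\end{thrm}

To my knowledge both theorems are new for every $g\ge3$.

The method comes from the work of Bogatyr\"ev and Gendron \cite{BG} on the Pell--Abel equation, which governs the reduction of integrals to logarithms. They replace the equation by a condition on periods and deform the flat surface while keeping the periods. They detach a small piece, roll it over the rest, turn it into a primitive ``catalyst'', and reach a standard form by induction on the genus. Their invariant is a partition of the branch points into two parts. Our differentials have no poles, so the width function and the planar graph of \cite{BG} are not available. Slit tori take the place of the segments of that graph.

Sections~\ref{sec:red} and~\ref{sec:space} express the problem through periods. Section~\ref{sec:flat} introduces the deformations. In Section~\ref{sec:std} we bring a reducible integral to a standard form, and Section~\ref{sec:inv} completes the proof of Theorem~\ref{main}. The remaining integrals are treated in Section~\ref{sec:irr}, where we also use the idea of Calsamiglia, Deroin and Francaviglia \cite{CDF} of moving between symplectic splittings of positive area.

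\paragraph{Applications.} We state two consequences.

\smallskip
{\bf (A) Hurwitz spaces.} A typical substitution $R$ in \eqref{R} has the passport
$$[2^{a_1}1^{b_1};\ 2^{a_2}1^{b_2};\ 2^{a_3}1^{b_3};\ 2^{a_4}1^{b_4};\ (g-1)\times 2^11^{d-2}],$$
where $2a_i+b_i=d$ and $\sum b_i=2g+2$.

\begin{cor}\label{cor:hur}
For $g\ge2$, rational functions with this passport and monodromy group $S_d$ exist if and only if at most one $b_i$ vanishes. They form a connected space, even when the four special values are fixed.
\end{cor}

Earlier connectedness theorems allow two special fibres \cite{Waj}, or ask for a number of simple critical values growing with the degree \cite{Kul,Mul}. Here $d$ is arbitrary for each $g$.

\smallskip
{\bf (B) The isoperiodic foliation.} For arbitrary curves the fibres of the period map are connected by \cite{McM14} for $g\le3$ and by \cite{CDF} in general. This transfers questions about leaves to questions about a linear action. Results for strata are in \cite{Win}, and for meromorphic differentials in \cite{CD,ACD}. They do not cover the hyperelliptic locus, where the leaves have dimension $g-1$ rather than $2g-3$. Let $\Gamma\subset\Sp_{2g}(\Z)$ be the group of braid automorphisms.

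\begin{cor}\label{cor:dyn}
Consider the holomorphic differentials of area one on hyperelliptic curves of genus $g\ge3$. The closure of the isoperiodic leaf with periods $p$ consists of the differentials with periods in $\overline{\Gamma p}$. The foliation is ergodic, and every leaf whose group of periods is dense in $\C$ is dense.
\end{cor}

\section{Reducibility of hyperelliptic integrals}\label{sec:red}

A \emph{form} of genus $g\ge1$ is a compact Riemann surface $X$ of genus $g$, with an involution $J$ such that $X/J$ is a sphere, and with a holomorphic differential $\omega\ne0$. Then $J^*\omega=-\omega$. The $2g+2$ fixed points of $J$ are the \emph{Weierstrass points}. A point is \emph{ordinary} if it is neither a Weierstrass point nor a zero of $\omega$. A \emph{torus} is a form $(\C/\Lambda,-1,dz)$.

The periods of $\omega$ form a group $\Lambda(X)$, whose rank we call the \emph{rank} of $X$. This group spans $\C$ over $\R$, so it is a lattice exactly when the rank is $2$. Twice an integral between Weierstrass points is a period.

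\begin{prop}
The integral of $\omega$ is reducible if and only if $X$ has rank $2$. The primitive reduction is then $f(x)=\int_W^x\omega\in\C/\Lambda(X)$, where $W$ is a Weierstrass point. Its degree is the ratio of the two areas.
\end{prop}
\begin{proof}
If $\omega$ is pulled back from $\C/\Lambda$, then $\Lambda(X)\subset\Lambda$ and the map factors through $f$. Conversely, if $\Lambda(X)$ is a lattice, then $f$ is well defined and surjective on homology. It is odd, that is $f\circ J=-f$, so it descends to a rational function $R$.
\end{proof}

By a \emph{cover} of $E=\C/\Lambda$ we mean a form with $\Lambda(X)=\Lambda$, together with an odd map $f:X\to E$ such that $f^*dz=\omega$. The four choices of $f$ differ by translations in $E[2]$. The \emph{type} of the cover is the function $b$ on $E[2]$ counting the Weierstrass points in each fibre. The images of $E[2]$ in the sphere $E/\pm$ are its \emph{corners}.

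\begin{lmm}\label{restr}
The type of a cover of degree $d$ satisfies conditions 1--3 of Theorem~\ref{main}.
\end{lmm}
\begin{proof}
A pair $\{W,W'\}\in H_1(X,\Z/2)$ is sent to $f(W)-f(W')\in E[2]\cong\Lambda/2\Lambda$. This map is onto and pairs generate, which gives 1. The involution preserves the fibres over $E[2]$. The multiplicity of $f$ is odd at Weierstrass points and is the same at $x$ and $Jx$. This gives 2 and 3.
\end{proof}

In genus two the type is therefore a permutation of $(3,1,1,1)$ for odd $d$, and of $(0,2,2,2)$ for even $d$. No nontrivial translation preserves it.

\section{Isoperiodic manifolds}\label{sec:space}

A \emph{hyperelliptic lattice} of genus $g$ is a unimodular symplectic lattice $H$ of rank $2g$, with a set $B$ of $2g+2$ elements and an isometry between $H/2H$ and the even subsets of $B$ modulo complement. Its automorphism group $\Gamma$ contains the congruence subgroup of level $2$. A \emph{marking} of $X$ is a symplectic isomorphism $H\to H_1(X,\Z)$ with a compatible bijection from $B$ to the Weierstrass points.

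A marked form has a period character $\Per(X)\in\operatorname{Hom}(H,\C)$. For a character $p$ we put $L(p)=\Per^{-1}(p)$ and
$$\Omega(x,y)=\operatorname{Im}\bigl(\overline{p(x)}\,p(y)\bigr).$$
The \emph{volume} $\vol M$ of a unimodular sublattice $M$ is $\sum\Omega(x_i,y_i)$ over a symplectic basis of $M$. The forms in $L(p)$ have area $\vol H$. A \emph{leaf} is a connected component of some $L(p)$ with the markings forgotten. From now on, to \emph{deform} a form means to move it in its leaf.

\begin{prop}\label{manifold}
For $g\ge2$ the period map is a submersion, and $L(p)$ is empty or a complex manifold of dimension $g-1$. Outside a nowhere dense analytic subset of $L(p)$ the zeros are simple and come in pairs $z_k,Jz_k$. There the integrals $t_k=\int_W^{z_k}\omega$ are local coordinates.
\end{prop}
\begin{proof}
Marked forms make up a manifold of dimension $3g-1$. Variations of $\omega$ on a fixed curve cover $H^{1,0}$. Modulo $H^{1,0}$, the derivative along variations of the curve is the transpose of $\eta\mapsto\eta\omega$. This map takes holomorphic differentials injectively to $J$-invariant quadratic differentials, which form the cotangent space of the hyperelliptic locus. Hence $\Per$ is a submersion.

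Near a zero of order $k$, a primitive of $\omega$ maps a disc onto a disc by $\zeta\mapsto\zeta^{k+1}$. We may replace this map by a polynomial of the same degree with small critical values. At a Weierstrass point the polynomial should be odd; elsewhere we repeat the change at the conjugate zero. This is a deformation, called \emph{opening} the zero (compare \cite{KZ}). It shows that forms with simple zeros are dense in $L(p)$. The $t_k$ and the absolute periods are the usual period coordinates of such forms.
\end{proof}

In genus one, $L(p)$ is a point when $\vol H>0$. The next lemma is known (see \cite{McM14,Kani}; the normal form in its proof goes back to Poincar\'e).

\begin{lmm}\label{two}
Let $g=2$. {\rm(a)} The set $L(p)$ is empty or connected. {\rm(b)} All forms with the same period lattice and the same degree lie in one leaf.
\end{lmm}
\begin{proof}
Since $\Sp_4(\Z/2)=S_6$, every symplectic isomorphism is a marking.

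(a) A polarized Hodge structure in which $p$ has type $(1,0)$ amounts to a compatible complex structure on the plane orthogonal to $\operatorname{Re}p$ and $\operatorname{Im}p$. These form a disc. By Torelli's theorem, $L(p)$ is this disc minus the analytic subset of products of elliptic curves.

(b) In a fixed basis of the lattice, $p=(\ip x\cdot,\ip y\cdot)$, where $\Z x+\Z y$ is primitive and $\ip xy=d$. Choose $x'$ with $\ip x{x'}=1$ and $\ip y{x'}=0$. The vector $w=y-dx'$ is orthogonal to $x$, $y$ and $x'$, and no prime factor of $d$ divides it. Adding to $x'$ a suitable vector of the rank two lattice $\{x,y\}^\perp$ makes $w$ primitive. Then $x,x',w$ extend to a symplectic basis, in which $p$ depends only on $d$. Now apply (a).
\end{proof}

\section{Flat representation}\label{sec:flat}

\subsection{Three gluings}

To \emph{cross-glue} two disjoint segments with the same vector is to cut along both and glue the left bank of each to the right bank of the other. The ends become two simple zeros. The banks become two saddle connections with the same ends and the same vector, called \emph{twins}. We use short segments in three ways.

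\begin{itemize}
\item A \emph{handle} at an ordinary point $u$ of $Y$: cross-glue segments centred at $u$ and $Ju$. The genus grows by one. The midpoints of the twins are two new Weierstrass points, and this pair is the class modulo $2$ of the cycle formed by the twins. The two new basic periods are $0$ and $2\int_W^u\omega$.
\item A \emph{sum} $X_1\#X_2$: cross-glue segments centred at Weierstrass points of $X_1$ and $X_2$ which are not zeros. The homology is the direct sum. The midpoints of the twins are exchanged by $J$ and are called the \emph{neck points}. A summand of genus one is a \emph{tail}.
\item A \emph{cord} between ordinary points $u_1\in X_1$ and $u_2\in X_2$: cross-glue segments centred at $u_1,u_2$, and their images centred at $Ju_1,Ju_2$. The genus is $g_1+g_2+1$. The new basic periods are $0$ and $2\int_{W_1}^{u_1}\omega_1-2\int_{W_2}^{u_2}\omega_2$.
\end{itemize}
The periods do not depend on the vector of the segments, so we may shorten and rotate them.

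Conversely, cutting and regluing along twins between two simple zeros undoes a cross-gluing. If each twin is $J$-invariant, they project to an arc in $X/J$, and $X$ has a handle. If they are disjoint from their images under $J$, they project to a simple closed curve, and $X$ consists of two forms joined by a cord. The pieces have positive genus because they carry holomorphic differentials. Twins persist under small deformations.

\begin{lmm}\label{two2}
Let $g=2$. {\rm(a)} Every leaf contains a sum of two tori. {\rm(b)} If $L(p)\ne\emptyset$, $p$ has rank $2$ and $\kappa\in\ker p$ is primitive, then $L(p)$ contains a torus with a handle whose twins form the cycle $\kappa$.
\end{lmm}
\begin{proof}
(a) By \cite[Theorem 1.7]{McM07}, every form of genus two is a connected sum of two tori along a segment. Shorten this segment.

(b) Complete $\kappa$ to a symplectic basis $\kappa,\delta,x,y$. The lattice $\Lambda'=\Z p(x)+\Z p(y)$ has index $d\ge2$ in $p(H)$, so $p(\delta)\notin\Lambda'$. Attach a handle to $\C/\Lambda'$ at $p(\delta)/2$.
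\end{proof}

\subsection{Deformations of glued forms}

\paragraph{Dragging.}
Let $X$ be obtained from $Y$ by attaching handles, summands and cords, and let $Y$ be deformed. The integrals from Weierstrass points to attaching points take countably many values. Perturb the path so that the zeros remain simple and the $t_k$ avoid these values. Now move the attaching points so that their integrals stay constant. They never meet a zero, so this motion is defined along the whole path. By its uniqueness the points stay distinct, and ordinary points stay ordinary. With short enough segments we obtain a deformation of $X$.

Suppose that at the end $Y$ has a handle or is a sum, and give the new segments a generic direction. Then an attaching point can lie on the new twins only at a midpoint. So there are just two coincidences to watch for: a summand may be attached at a Weierstrass point of the new handle, or an ordinary attaching point may be a neck point of the new sum.

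\paragraph{Rolling.}
As in \cite{BG}, we may move both ends of a cord with the same velocity in the flat charts. This keeps the periods. One end can follow any generic path in its piece, and the other end follows it.

\begin{lmm}\label{roll}
Let a torus $T$ and a form $Y$ be joined by a cord. Suppose that the cord rolls so that its end on $T$ tends to a Weierstrass point, while its other end tends to a point $v$ which is not a zero.
\begin{itemize}
\item[\rm(a)] If $v$ is a Weierstrass point, we reach $T\#Y$ with a handle at the neck points. Conversely, such a form deforms to $T$ and $Y$ joined by a cord.
\item[\rm(b)] If $v$ is ordinary, we reach $T\#Y'$, where $Y'$ is $Y$ with a handle at $v$.
\item[\rm(c)] Such a rolling exists if $Y$ is a torus. It exists with $v$ ordinary if $\Lambda(T)+\Lambda(Y)$ has rank at least $3$.
\end{itemize}
\end{lmm}
\begin{proof}
Take flat discs, called sheets $1$, $2$ and $3$, centred at the Weierstrass point of $T$, at $v$ and at $Jv$. \emph{Gluing by a permutation $\pi$} over a real interval means joining the upper bank in sheet $i$ to the lower bank in sheet $\pi(i)$. Near the end of the rolling we can arrange the gluing to be $(12)$ over $[a,c]$ and $(13)$ over $[-c,-a]$, where $0<a<c$.

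(a) Sheets $2$ and $3$ coincide. The same gluing results from cross-gluing over $[-c,c]$, and then cross-gluing the two twins over $[-a,a]$.

(b) As $a\to0$ we reach a smooth form with a double zero over $0$. It is also the limit as $h\to0$ of the forms glued by $(13)$ over $[-c,-h]$, by $(123)$ over $[-h,h]$, and by $(12)$ over $[h,c]$. This gluing is symmetric under $J$. In it $T$ is cut along the whole of $[-c,c]$. Removing $T$ and closing the cut leaves $Y$ glued by $(23)$ over $[-h,h]$, which is $Y'$. So $T$ and $Y'$ are cross-glued along symmetric arcs over $[-c,c]$, and it remains to shorten these arcs.

(c) We need a path in $Y$ from the end of the cord to $v$ whose integral lies in a given coset of $\frac12\Lambda(T)$. Such paths exist, and we may add closed loops to them. If $\frac12\Lambda(T)+\Lambda(Y)$ is not discrete, there are therefore infinitely many solutions $v$ near any given one.
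\end{proof}

\subsection{Detaching}

\begin{prop}\label{detach}
Every form of genus $g\ge2$ deforms to one with a handle or a tail.
\end{prop}
\begin{proof}
We use induction on $g$. In the leaf choose a form $X$ and a Weierstrass point $W$ at which the order $2m$ of $\omega$ is greatest.

\paragraph{Case (i): $m=g-1$.}
We first find a cylinder bounded by two saddle connections, whose existence is known (compare \cite{Ng}). A saddle connection is parallel to its image under $J$ and cannot cross it. So a maximal invariant family of noncrossing saddle connections is a triangulation. It has $4g-2$ triangles, none of them invariant. In $X/J$ the invariant edges are folded, and the others become loops at $W$ which separate the sphere. The graph dual to these loops is thus a tree with $2g-1$ vertices. An end of the tree is a triangle $\Delta$ with exactly two invariant sides. Then $\Delta\cup J\Delta$ is a cylinder bounded by the third side $\sigma$ and by $J\sigma$.

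The cylinder occupies two sectors at $W$. Each of the two remaining sectors lies between an end of $\sigma$ and an end of $J\sigma$, so the complement of the cylinder is bounded by a bigon. Gluing $\sigma$ to $J\sigma$ closes the cylinder into a torus $T$ and the complement into a form $Y$. Thus $X$ is obtained by cross-gluing a closed geodesic of $T$ and a symmetric segment of $Y$. Shortening both gives $T\#Y$.

\paragraph{Case (ii): $m<g-1$.}
Open the other zeros into simple ones and put them in general position. Let $\alpha$ be a segment from a simple zero $z$ to $W$ with no zero inside, and let $h$ be its vector. A path from $z$ has integral in $h+\frac12\Lambda(X)$ if it ends at a Weierstrass point, in $2h+\Lambda(X)$ if it ends at $Jz$, and in $\Lambda(X)$ if it ends at $z$. By general position, a ray leaving $z$ with velocity $h$ can meet a Weierstrass point only at time $1$, can meet $Jz$ only at time $2$, and meets no other zero. Hence there is a second segment $\alpha'$ from $z$ with vector $h$, and $\alpha,\alpha',J\alpha,J\alpha'$ have disjoint interiors. Let $v$ be the end of $\alpha'$.

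Suppose that $v$ is ordinary. The four segments form an embedded arc. Cut along initial parts of $\alpha$ and $\alpha'$ of equal length, reglue the banks crosswise, and do the same on the conjugate segments. This Schiffer variation (see \cite{CDF}) slides $z$ and $Jz$ with constant periods. At full length both merge with $W$, contradicting the choice of $m$.

Suppose that $v\ne W$ is a Weierstrass point. Open $W$ by a generic odd polynomial. Of the $2m+1$ incoming rays parallel to $h$, one ends at the Weierstrass point. After multiplying $\zeta$ by a root of unity, it is $\alpha$. Then $\alpha\cup J\alpha$ and $\alpha'\cup J\alpha'$ are invariant twins, and we have a handle.

Suppose finally that $v=W$. The segments $\alpha,\alpha'$ arrive along two incoming rays $i\ne j$. The square of the primitive of $\omega$ is a map of degree $2m+1$ near $W$ in $X/J$, and its boundary monodromy $\rho$ permutes the rays cyclically. The product $\rho\cdot(i\,j)$ has one cycle of odd length and one of even length. A $k$-cycle is the product of an involution made of $\lfloor k/2\rfloor$ transpositions and of $k-1-\lfloor k/2\rfloor$ further transpositions. Hence
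$$\rho=\iota\,\tau_1\cdots\tau_{m-1}\,(i\,j),$$
where $\iota$ is an involution with one fixed point and the $\tau_k$ are transpositions. By Riemann's existence theorem there is a polynomial $xS(x)^2$ with this monodromy, with $\iota$ over $0$, and with the last critical value on the image of the rays and the other nonzero ones off it. Open $W$ by $\zeta S(\zeta^2)$. Now $\alpha$ and $\alpha'$ meet at a simple zero. They are twins disjoint from their conjugates, so we have two forms joined by a cord.

If both are tori, Lemma~\ref{roll} gives a handle or a tail. Otherwise one of them acquires a handle or a tail by induction, and we drag the cord along. We then roll the cord away from this handle or tail.
\end{proof}

\section{Isoperiodic deformation to standard covers}\label{sec:std}

Fix $E=\C/\Lambda$. The goal of this section is the following result.

\begin{thrm}\label{std}
Let $g\ge2$, and let $b$ be a function on $E[2]$ with sum $2g+2$ satisfying conditions 1--3. Then covers of $E$ of degree $d$ and type $b$ exist, and they all deform into each other.
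\end{thrm}

\subsection{Standard covers}

For a basis $\lambda_1,\lambda_2$ of a lattice and $n\ge2$, let $Y_n(\lambda_1,\lambda_2)$ be the torus $\C/(\Z n\lambda_1+\Z\lambda_2)$ with a handle at $\lambda_1/2$. It has genus two, degree $n$ and period lattice $\Z\lambda_1+\Z\lambda_2$. By Lemma~\ref{two}(b) and the remark after Lemma~\ref{restr}, Theorem~\ref{std} holds for $g=2$.

\begin{defn}
A cover of $E$ is \emph{standard with core type $\beta$} if it is obtained from a cover of genus two and type $\beta$ by attaching handles at points over $E[2]$.
\end{defn}

Each such handle adds $2$ to one value of the type. The next lemma shows that the positions of the handles within their fibres do not matter.

\begin{lmm}\label{perm}
Let $Y$ be a cover of $E$ of genus two and $R:Y/J\to E/\pm$ the induced map. Let $S\subset E/\pm$ be a finite set which contains the corners but not the image $t$ of the zeros. Then every fibre preserving permutation of the ordinary points of $R^{-1}(S)$ is obtained by dragging along a closed deformation of $Y$.
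\end{lmm}
\begin{proof}
Take a simple arc from $t$ to $s\in S$, otherwise disjoint from $S$. Suppose that its two lifts from the critical point end at distinct ordinary points. The multiplicity $\nu$ of $R$ at both is $2$ if $s$ is a corner and $1$ if not. Over a disc around the arc, the component containing these lifts is equivalent to $\zeta\mapsto(\zeta^2-\epsilon)^\nu$. Turning $\epsilon$ once around $0$ is a closed deformation. It exchanges the two points and fixes all the others.

We may assume that $Y=Y_d(\lambda_1,\lambda_2)$ and, after a translation, that $f$ is the projection. Put $\Lambda'=\Z d\lambda_1+\Z\lambda_2$ and $u=\lambda_1/2$. The segments of the handle are $\pm u+[-\sigma,\sigma]$, with $\sigma$ small and generic. Their image $I$ joins a corner to $t$. Suppose that an arc from $t$ has interior disjoint from $I$, and that its lift to $\C$ from $u+\sigma$ ends at $v$. Then its two lifts to $Y$ end at $v$ and $v-\lambda_1$.

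Every class $v\in\C/\Lambda'$ over a point $s\in S$ comes from a simple arc of this kind. If $s$ is not a corner, start with any simple arc and push $s$ along a loop by an isotopy fixing $I$ and the corners. The end of the lift follows the lifted loop and can reach any preimage of $s$. If $s$ is a corner, then $v-u\in\frac12\Lambda$. By adding a multiple of $\lambda_2$ to $v$ we can make $v-u$ or $2(v-u)$ primitive in $\Lambda$. The segment from $u+\sigma$ to $v$ then projects to a simple arc whose interior avoids $I$ and the corners. In both cases a small perturbation avoids the rest of $S$.

So we can exchange $v$ and $v-\lambda_1$ whenever they give distinct ordinary points of $Y/J$. Each fibre of $\C/\Lambda'\to E$ is a cycle under translation by $\lambda_1$. If $s$ is not a corner, this cycle is $R^{-1}(s)$. If $s$ is a corner, $J$ reflects the cycle and the quotient is a path. The vertices which are not ordinary are the fixed ones and the adjacent pair $\pm u$, and these are ends of the path. The ordinary points thus form a connected graph, whose transpositions generate the symmetric group.
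\end{proof}

\subsection{Proof of Theorem~\ref{std}}

We proceed in three stages.

\paragraph{Stage 1: a torus with handles.}

\begin{lmm}\label{handle}
Let $X$ have rank $2$ and genus $g\ge2$, and let $W$ be a Weierstrass point. Then $X$ deforms to a form with a handle which does not contain $W$.
\end{lmm}
\begin{proof}
Let $g=2$. The primitive vectors of $\ker p$ represent three pairs with sum zero modulo $2$. These pairs form a triangle or are disjoint, so one of them avoids $W$. Apply Lemma~\ref{two2}(b).

Let $g\ge3$. If Proposition~\ref{detach} gives $T\#Y$, the induction hypothesis for $Y$ and the attaching point gives a handle. So we may assume that $X$ is a form $X'$ with a handle. By induction $X'$ acquires a handle, which avoids $W$ if $W$ lies in $X'$. This second handle is the required one.
\end{proof}

Repeating the lemma and dragging the earlier handles, we deform any cover to a \emph{model}: a torus $\C/\Lambda'$ with handles at $u_1,\dots,u_{g-1}$. The elements $c_j=2u_j$ generate $\Lambda/\Lambda'$.

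\paragraph{Stage 2: a primitive handle.}
We look for one handle which generates all the periods over $\Lambda'$. It plays the part of the catalyst of \cite{BG}. Among all models in the leaf, with all numberings, take one for which the order $n$ of $c_1$ is greatest. Let $Y$ be the torus with the first handle only, and let $\Lambda_1=\Lambda(Y)$. We claim that $\Lambda_1=\Lambda$.

Otherwise some $c_j$, say $c_2$, has order $m>1$ modulo $\Lambda_1$. Then $c_2\equiv\lambda_1/m\pmod{\Lambda_1}$ for some basis $\lambda_1,\lambda_2$ of $\Lambda_1$. By Lemma~\ref{two}(b) we can deform $Y$ to $Y_n(\lambda_1,\lambda_2)$, dragging the other handles. This does not change $c_2=2\int_W^{u_2}\omega$ modulo $\Lambda_1$. So on the new torus $c_2=(1+mx)\lambda_1/m$ for some integer $x$. By Lemma~\ref{perm} for the cover $Y$ of $\C/\Lambda_1$, we may replace $u_2$ by any $u_2+k\lambda_1$. Then
$$c_2=(1+mx+2mk)\,\lambda_1/m .$$
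The number $r=\gcd(1+mx,2m)$ is $1$ or $2$, and it is $2$ only for odd $m$. Thus $r<m$. Choose $k$ so that $(1+mx+2mk)/r$ is prime to $mn$. The order of $c_2$ is now at least $mn/r>n$, a contradiction.

Hence $Y$ is a cover of $E$. All the other handles lie over $E[2]$, because $2u_j\in\Lambda$. Our cover has become standard.

\paragraph{Stage 3: comparison of standard covers.}
There is a genus two type $\beta\le b$. For odd $d$, put the entry $3$ at a point where $b\ge3$. For even $d$, put the entry $0$ at the zero of $b$, or anywhere if $b$ has no zero. A generic cover of type $\beta$ has $(d-\beta(e))/2$ pairs of ordinary points over $e\in E[2]$. Since $b(e)\le d$, we can attach handles at $(b(e)-\beta(e))/2$ of them. So standard covers of type $b$ exist. By the case $g=2$ and Lemma~\ref{perm}, those with the same core type deform into each other.

It remains to compare two core types $\beta,\beta'\le b$, whose exceptional entries are at points $e\ne e'$. We use the torus $T=\C/(\Z d\lambda_1+\Z\lambda_2)$ for a basis $\lambda_1,\lambda_2$ of $\Lambda$.

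For odd $d$, the torus $T$ has one Weierstrass point over each point of $E[2]$. Take $u$ over $e$ and $u'$ over $e'$ among the points $(x\lambda_1+y\lambda_2)/2$ with $x\in\{1,2\}$ and $y\in\{0,1\}$. For even $d$, choose the origin in $E[2]$ and the basis so that $e=\lambda_1/2$ and $e'=(\lambda_1+\lambda_2)/2$, and let $u,u'$ be the same points in $T$. Then $T$ has two Weierstrass points over each of the other two points of $E[2]$.

In both cases each of $2u$ and $2u'$ generates $\Lambda/\Lambda(T)$. So either handle alone turns $T$ into a cover of genus two, and the two types obtained are $\beta$ and $\beta'$. Both handles together give the type $\max(\beta,\beta')\le b$. Add further handles to reach $b$. The result is standard for both core types. \qed

\section{Invariants of the components}\label{sec:inv}

\begin{proof}[Proof of Theorem~\ref{main}]
The partition invariant is locally constant. Its values are as stated by Lemma~\ref{restr} and Theorem~\ref{std}. The connected group $\mathrm{GL}_2^+(\R)$ acts on covers through their flat charts and is transitive on lattices. The group $\mathrm{SL}_2(\Z)$ and the translations induce all permutations of $E[2]$. So two reductions with the same invariant are joined in $\mathcal R_g^d$ to covers of one curve $E$ with the same type. Theorem~\ref{std} joins these.
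\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2} in rank $2$]
In any rank, the transport along a path is a braid isomorphism. Conversely, a braid isomorphism preserving periods preserves $\Lambda$ and the area, hence $d$. It preserves the differences $f(W)-f(W')$, which are given by $p$ modulo $2$. So the two types agree up to a translation, and Theorem~\ref{std} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hur}]
Let $E$ be branched over the four values, and lift $R$ to $f:X\to E$. The monodromy group contains a transposition, so it is $S_d$ exactly when $R$ is indecomposable. If $f$ factors through a nontrivial isogeny, then $R$ decomposes. Conversely, let $R=R_2\circ R_1$ with both degrees greater than one. Then $R_2$ is branched only over the corners, with multiplicities at most $2$. So it lifts to an isogeny through which $f$ factors.

Our functions therefore correspond to the covers of type $b$ whose $g-1$ free critical values are distinct and are not corners. By Proposition~\ref{manifold}, these form the complement of a nowhere dense analytic subset in the space of Theorem~\ref{std}.
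\end{proof}

\section{Irreducible integrals}\label{sec:irr}

By Lemma~\ref{two}(a), the rest of Theorem~\ref{main2} is contained in the following statement.

\begin{thrm}\label{irr}
Let $g\ge3$, and let $p$ have positive volume and rank at least $3$. Then $L(p)$ is nonempty and connected.
\end{thrm}

\subsection{Flexible lattices}

Suppose that $B=B_1\sqcup B_2$ with both parts odd, and that $H=H_1\oplus H_2$ is an orthogonal splitting in which $H_i/2H_i$ consists of the even subsets of $B_i$. Then $H_i$ is a hyperelliptic lattice with the set $B_i\cup\{*\}$. Taking sums at the points $*$ assigns a component of $L(p)$ to each pair of components of $L(p|H_1)$ and $L(p|H_2)$.

A vector is \emph{simple} if it is primitive and its class modulo $2$ is a pair. If $\gamma,\delta$ are simple and $\ip\gamma\delta=1$, their pairs have one common point and their union is a triple. We then call $V=\Z\gamma+\Z\delta$ a \emph{tail lattice}. The splitting $V\oplus V^\perp$ is of the above kind. The pair $\{*,j\}$ of $V^\perp$ is represented in $H$ by the union of the triple and $j$.

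\begin{defn}
A vector $\gamma$ is \emph{good} in $H$ if the group $\Omega(\gamma,\gamma^\perp)\subset\R$ has rank at least $2$. The lattice is \emph{flexible} if it has a good vector. Two independent orthogonal vectors $\gamma,\eta$ are \emph{linked} if $\Omega(\gamma,S)$ and $\Omega(\eta,S)$ both have rank at least $2$, where $S=\{\gamma,\eta\}^\perp$.
\end{defn}

On a flexible lattice, $p$ has rank at least $3$. Write $\Omega=\sum\theta_j\Omega_j$, with rational forms $\Omega_j$ and real numbers $\theta_j$ independent over $\Q$. The ranks in the definition become ranks of rational matrices, so all these conditions are Zariski open. In this section \emph{generic} refers to the Zariski topology.

\begin{lmm}\label{dense}
Let $S$ be a lattice, $\ell:S\to\R$ a homomorphism of rank at least $2$, and $I$ an open interval. Then $\ell^{-1}(I)$ is Zariski dense.
\end{lmm}
\begin{proof}
The image of $\ell$ is dense, so the vectors with $|\ell|<\epsilon$ generate $S$ for each $\epsilon>0$. Hence for each $N$ the set $\ell^{-1}(I)$ contains a grid $x_0+\sum n_ix_i$, $0\le n_i\le N$, where the $x_i$ form a basis over $\Q$. No nonzero polynomial of degree at most $N$ vanishes on this grid.
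\end{proof}

\begin{lmm}\label{flex}
Let $g\ge3$ and $\vol H>0$.
\begin{itemize}
\item[\rm(a)] If $p$ has rank at least $3$, then $H$ is flexible.
\item[\rm(b)] If $\gamma$ is good, a generic $\eta\in\gamma^\perp$ is linked to $\gamma$.
\item[\rm(c)] If $\gamma,\eta$ are linked, then $\eta$ is good in $\{\gamma,\delta\}^\perp$ for generic $\delta$ with $\ip\gamma\delta=1$ and $\ip\eta\delta=0$.
\end{itemize}
\end{lmm}
\begin{proof}
(a) For generic $x_1,x_2,x_3$ the periods $p(x_i)$ generate a group of rank $3$, and the periods of $\{x_1,x_2,x_3\}^\perp$ span $\C$ over $\R$. At most one real line through $0$ meets a group of rank $3$ in rank $2$ or more. Any $\gamma$ orthogonal to the $x_i$, with nonzero period off this line, is good.

(b) The homomorphism $\Omega(\gamma,\cdot)$ keeps rank at least $2$ on a generic hyperplane of $\gamma^\perp/\Z\gamma$. So $\Omega(\gamma,S)$ has rank at least $2$ for generic $\eta$. Replacing $\eta$ by $\eta+n\gamma$ does not change $S$. By openness, $\Omega(\eta+n\gamma,S)$ has rank at least $2$ for large $n$.

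(c) The lattice $S/\Z\eta$ has rank at least $3$, and $S\cap\delta^\perp$ gives a generic hyperplane in it. So $\Omega(\eta,\cdot)$ keeps rank at least $2$ there.
\end{proof}

\begin{lmm}\label{tails}
Let $g\ge2$ and $\vol H>0$. Let $\gamma$ be good and simple, let $j\in B$ lie outside its pair, and let $I\subset(0,\vol H)$ be an open interval. For a Zariski dense set of $\delta$ in the hyperplane $\ip\gamma\delta=1$, the lattice $V=\Z\gamma+\Z\delta$ is a tail lattice with third point $j$, its volume lies in $I$, and $V^\perp$ is flexible or of genus one. In particular $L(p)\ne\emptyset$ whenever $H$ is flexible.
\end{lmm}
\begin{proof}
The lattice $\gamma^\perp$ maps onto the orthogonal of $\gamma$ modulo $2$, so there is a solution $\delta_0$ in the required class. Apply Lemma~\ref{dense} to $\Omega(\gamma,\cdot)$ on $\delta_0+2\gamma^\perp$. For $g\ge3$, the flexibility of $V^\perp$ is an open condition on $\delta$, and it is nonempty by Lemma~\ref{flex}(b),(c). Simple vectors are Zariski dense, so a flexible lattice has a good simple vector. The last claim follows by induction, taking sums.
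\end{proof}

\subsection{Reaching a flexible complement}

\begin{prop}\label{reach}
A form of genus $g\ge3$ and rank at least $3$ deforms to a sum $T\#Y$, where $T$ is a torus and the homology of $Y$ is flexible.
\end{prop}
\begin{proof}
We first obtain $Y$ of rank at least $3$, by induction on $g$.

Suppose that $X=T\#Y$ with $Y$ of rank $2$. If $g=3$, deform $Y$ to $T_1\#T_2$, where $T$ is attached to $T_1$. The lattice $\Lambda(T_1)$ has finite index in $\Lambda(Y)$, so $T\#T_1$ has rank at least $3$ and $T_2$ is a suitable tail. Thus any tail suffices in genus $3$. If $g\ge4$, Lemma~\ref{handle} produces a handle on $X$.

By Proposition~\ref{detach} we may now assume that $X$ is a form $X'$ with a handle at $u$. If $X'$ has rank $2$, give it a handle by Lemma~\ref{handle}. Removing this second handle from $X$ instead of the first leaves a form of rank at least $3$. So we may assume that $X'$ has rank at least $3$. Deform it to $T\#Y$, where $Y$ is a torus if $g=3$ and has rank at least $3$ if $g\ge4$. There are three positions for $u$.
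\begin{itemize}
\item If $u\in Y$, then $T$ is a tail of $X$.
\item If $u$ is a neck point, Lemma~\ref{roll} turns the handle into a cord, and then turns $T$ into a tail.
\item If $u\in T$, deform $T$ with its handle to a sum of two tori. The one not attached to $Y$ is a tail.
\end{itemize}
In each case the periods of the complement of the tail contain $\Lambda(Y)$. This proves the first claim, and for $g\ge4$ Lemma~\ref{flex}(a) finishes the proof.

Let $g=3$. We have a chain of three tori with lattices $V,U,U'$, where $p$ has rank at least $3$ on $U\oplus U'$. Call the directions of the nonzero periods of a torus \emph{rational}. A sum of two tori with different sets of rational directions is flexible, since a vector of one whose direction is irrational for the other is good. So we may assume that $U$ and $U'$ have the same rational directions. Their period lattices are not commensurable. Hence there are a symplectic basis $w_1,w_2$ of $U$ and a vector $w'\in U'$ with $p(w')=t\,p(w_1)$ and $t\in\R\setminus\Q$.

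The lattice $\widetilde U=\Z w_1+\Z(w_2+2w')$ has the same volume and the same reduction modulo $2$ as $U$. By Lemma~\ref{two}(a) for $U\oplus U'$, the chain deforms to one with middle torus $\widetilde U$. The direction of $p(w_2)+2t\,p(w_1)$ is rational for $\widetilde U$ but not for $U$. So one of $V\oplus U$ and $V\oplus\widetilde U$ is flexible, and the third torus of that chain is the required tail.
\end{proof}

\subsection{Proof of Theorem~\ref{irr}}

The set $L(p)$ is nonempty by Lemmas~\ref{flex}(a) and~\ref{tails}. We prove connectedness by induction on $g$. Call a tail lattice $V$ \emph{admissible} if $0<\vol V<\vol H$ and $V^\perp$ is flexible. Then $L(p|V^\perp)$ is nonempty, and it is connected by induction or by Lemma~\ref{two}(a). So $V$ determines one component $\mathcal C(V)$ of $L(p)$. By Proposition~\ref{reach} every component arises in this way.

An admissible $V=\Z\gamma+\Z\delta$ contains a good simple vector. Indeed $p(V^\perp)$ has a subgroup of rank $3$, and $p(\gamma),p(\delta)$ cannot both lie on its exceptional line.

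\paragraph{Stage 1: tails with a common vector.}
Let $V$ and $V'$ be admissible and contain a good simple vector $\gamma$. By Lemma~\ref{tails} choose an admissible $V''=\Z\gamma+\Z\delta''$, with $\delta''$ generic and with third point $j$ outside the triples of $V$ and $V'$. The projection of $\delta''$ to $V^\perp$ is generic, hence good in $V^\perp$. Its class modulo $2$ is $\{*,j\}$. So it is a multiple of a vector $w$ which is good and simple in $V^\perp$.

Apply Lemma~\ref{tails} to $w$ in $V^\perp$. We get a tail lattice $U\ni w$ of $V^\perp$ such that $M=V\oplus U$ satisfies
$$\max(\vol V,\vol V'')<\vol M<\vol H,$$
and such that $M^\perp$ is flexible or of genus one. The lattice $M$ has genus two, corresponds to five points of $B$, and contains $V$ and $V''$. Each of $V$ and $V''$ splits $M$ into two parts of positive volume, and so gives a sum of two tori in the connected set $L(p|M)$. Join these two sums while dragging a summand from $L(p|M^\perp)$. This shows that $\mathcal C(V)=\mathcal C(V'')$. Likewise $\mathcal C(V')=\mathcal C(V'')$.

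Every good simple vector $\gamma$ therefore determines a component $\mathcal C(\gamma)$, and these are all the components.

\paragraph{Stage 2: linked vectors.}
Let $\gamma,\eta$ be linked simple vectors which have disjoint pairs and span a primitive sublattice. We show that $\mathcal C(\gamma)=\mathcal C(\eta)$. Put $S=\{\gamma,\eta\}^\perp$.

By primitivity there is a simple $\delta_0$ with $\ip\gamma{\delta_0}=1$ and $\ip\eta{\delta_0}=0$, whose pair is disjoint from that of $\eta$. By Lemmas~\ref{dense} and~\ref{flex}(c), choose $\delta\in\delta_0+2S$ so that $V=\Z\gamma+\Z\delta$ has volume in $(0,\vol H)$ and $\eta$ is good in $V^\perp$. Then $V$ is admissible.

Now apply Lemma~\ref{tails} to $\eta$ in $V^\perp$, with a third point other than $*$. We get a tail lattice $V'=\Z\eta+\Z\delta'$ of $H$, orthogonal to $V$. The lattice $N=(V\oplus V')^\perp$ has positive volume, and $L(p|N)\ne\emptyset$. For generic $\delta'$ the vector $\gamma$ is good in $V'^\perp$, by Lemma~\ref{flex}(c). The extra constraint $\ip\delta{\delta'}=0$ does no harm here, because adding a multiple of $\gamma$ to $\delta'$ does not change $S\cap\delta'^\perp$. So $V'$ is admissible too. A form of $L(p|N)$ with both tails attached lies in $\mathcal C(\gamma)$ and in $\mathcal C(\eta)$.

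\paragraph{Stage 3: chains of linked vectors.}
Let $\gamma$ be good and simple. The pairs $(\eta,\xi)$ with $0\ne\eta\in\gamma^\perp$ and $\xi\in\eta^\perp$ form an irreducible variety, which projects onto the space of all $\xi$. By Lemma~\ref{flex}(b), used twice, $\eta$ is linked to both $\gamma$ and $\xi$ on a nonempty open subset. Hence for generic $\xi$, a generic vector $\eta$ of $S_1=\{\gamma,\xi\}^\perp$ is linked to both.

Take such a $\xi$ which is simple, has a pair different from that of $\gamma$, and satisfies $n=\ip\gamma\xi\ne0$. We choose $\eta$ so that Stage 2 applies to $(\gamma,\eta)$ and to $(\eta,\xi)$. Prescribe for $\eta$ modulo $2$ a pair disjoint from those of $\gamma$ and $\xi$. It lifts to $S_1$, because $\gamma$ and $\xi$ are independent modulo $2$. For each odd prime $q$ dividing $n$, prescribe a class in $S_1/qS_1$ proportional to neither $\gamma$ nor $\xi$. The primitive vectors of $S_1$ with these residues are Zariski dense, so one of them is linked to $\gamma$ and $\xi$. Modulo a prime not dividing $n$, no nonzero multiple of $\gamma$ or $\xi$ is orthogonal to both. So $\Z\gamma+\Z\eta$ and $\Z\eta+\Z\xi$ are primitive, and
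$$\mathcal C(\gamma)=\mathcal C(\eta)=\mathcal C(\xi).$$

The same $\xi$ can be chosen for any two good simple vectors. Hence $L(p)$ has one component. \qed

\begin{proof}[Proof of Corollary~\ref{cor:dyn}]
By Theorem~\ref{main2}, the marked forms above a leaf make up $\Per^{-1}(\Gamma p)$. The period map is open, which gives the closure. The characters of volume one form the space $\Sp_{2g}(\R)/\Sp_{2g-2}(\R)$. Every lattice of $\Sp_{2g}(\R)$ acts ergodically on it, by Moore's theorem \cite{Moore}. Since $\Per$ is a submersion, the foliation is ergodic.

If $g\ge3$ and $p(H)$ is dense in $\C$, then $\Sp_{2g}(\Z)p$ is dense among the characters of volume one \cite{Kap,CDF}. This orbit is a finite union of translates of $\Gamma p$, so $\overline{\Gamma p}$ has nonempty interior. The interior is $\Gamma$-invariant, hence dense by ergodicity.
\end{proof}

\end{document}
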